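\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\F}{\mathcal F_\beta}
\newcommand{\W}{\mathscr W}
\newcommand{\U}{\mathsf U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
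\numberwithin{equation}{section}

\begin{document}
\title[Convexity and sharp Talagrand inequalities in the gap metric]{Convexity of the free energy along all gap geodesics and sharp Talagrand inequalities for log- and Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free energy of stationary point processes on $\R$ in the gap metrics $\W_p$ of Huesmann and M\"uller. We prove that
\begin{itemize}
\item[A] for every convex pair potential and every $p>1$ the free energy is convex along every geodesic, with an explicit gain, and for strictly convex potentials it has a unique gradient flow in $\W_2$;
\item[B] for the Riesz interaction with parameter $s>-1$ and $p>1$, the Talagrand inequality in $\W_p$ holds if and only if $p\le\min\{2,2/(1+s)\}$, and the flow converges at a uniform exponential rate if and only if $s\le0$.
\end{itemize}
In particular, the flow of the log-gas converges exponentially fast to $\mathrm{Sine}_\beta$ at every temperature. This rests on a log-Sobolev inequality for the gaps of the circular $\beta$-ensemble whose constant does not depend on the number of points.
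\end{abstract}
\maketitle

\section{Introduction}

Consider a simple stationary point process on $\R$ which has intensity one and is almost surely non-empty. Seen from a typical point, its gaps form a stationary sequence $X=(X_i)_{i\in\Z}$ of mean one, and the law of this sequence determines the process. Let $\cP$ be the set of stationary laws $\Pi$ on $[0,\infty)^\Z$ with $\E X_1=1$. Write $\Pi^{1,n}$ for the law of $(X_1,\dots,X_n)$, put $S_k=X_1+\dots+X_k$, and let $\gamma$ be the exponential distribution of mean one. For a convex pair potential $\varphi:(0,\infty)\to\R$, with $\varphi(0):=\varphi(0+)$, we define the energy, the specific entropy and the free energy at inverse temperature $\beta>0$ by
\begin{equation}\label{eq:def}
\cW(\Pi)=\sum_{k\ge1}\big(\E\varphi(S_k)-\varphi(k)\big),\qquad
\cE(\Pi)=\sup_{n\ge1}\frac1n\ent(\Pi^{1,n}|\gamma^{\otimes n}),\qquad
\F=\beta\cW+\cE .
\end{equation}
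By Jensen's inequality every term of $\cW$ is non-negative, so no decay of $\varphi$ is needed. Our main examples are the Riesz potentials
\[
\varphi_s(x)=x^{-s}\quad(s>0),\qquad \varphi_0(x)=-\log x,\qquad \varphi_s(x)=-x^{-s}\quad(-1<s<0).
\]
Up to an additive constant, $\cW$ is the usual internal energy for short-range potentials (Remark \ref{rem:short}) and the renormalized electric energy for $\varphi_s$ with $0\le s<1$ (Proposition \ref{prop:elec}).

Huesmann and M\"uller \cite{HM25} introduced the gap metrics
\[
\W_p^p(\Pi_0,\Pi_1)=\inf_{\U}\E_\U|X_1-Y_1|^p,
\]
where $\U$ runs over the stationary couplings $(X,Y)$ of $\Pi_0$ and $\Pi_1$. A coupling defines the interpolation $\Pi_t=\mathsf{law}((1-t)X+tY)$, which is a geodesic if $\U$ is optimal. Their main result is that $\F$ is strictly convex along \emph{some} interpolation. For a class of short-range potentials they find one optimal coupling with this property. For $\varphi_s$ with $0\le s<1$ they leave open whether the coupling can be chosen optimal \cite[Remark 6.4]{HM25}. Our first result says that all optimal couplings work, for all convex potentials. With $S_k'=Y_1+\dots+Y_k$, put
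\[
\gain_t(\U)=\sum_{k\ge1}\E_\U\Big[(1-t)\varphi(S_k)+t\varphi(S_k')-\varphi\big((1-t)S_k+tS_k'\big)\Big].
\]

\begin{thm}\label{thm:convex}
Let $\varphi$ be convex, let $p>1$, and let $\Pi_0,\Pi_1\in\cP$ have finite free energy. If $\W_p(\Pi_0,\Pi_1)<\infty$, then every optimal coupling $\U$ satisfies
\begin{equation}\label{eq:convex}
\F(\Pi_t)\le(1-t)\F(\Pi_0)+t\F(\Pi_1)-\beta\,\gain_t(\U),\qquad 0<t<1.
\end{equation}
Consequently $\F$ is convex along every $\W_p$-geodesic, and strictly so if $\varphi$ is strictly convex. If the distance is infinite, \eqref{eq:convex} holds for some stationary coupling.
\end{thm}

For $\varphi\in C^2$ one has $\gain_t(\U)\ge\frac{t(1-t)}2\sum_{k\geq1}\E[(S_k-S_k')^2\inf_{[S_k,S_k']}\varphi'']$. For Riesz potentials the right-hand side is the gain obtained in \cite{HM25}. Neither the convexity of $\varphi$ nor the condition $p>1$ can be dropped (Remark \ref{rem:sharp}).

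In \cite{HM25} curves of maximal slope are constructed for short-range potentials and $1<p<2$, inside a set on which a high moment of the gaps is bounded by a fixed constant. We can take $p=2$, remove this constraint, and obtain uniqueness. Let $\cP_2=\{\Pi\in\cP:\E X_1^2<\infty\}$ and $\mathcal D=\cP_2\cap\{\F<\infty\}$.

\begin{thm}\label{thm:flow}
Let $\varphi$ be strictly convex with $\F\not\equiv\infty$. Then $\F$ has a unique minimizer $\Pi_\beta$ in $\cP$, and its gaps have moments of all orders. Every $\Pi_0$ in the $\W_2$-closure of $\mathcal D$ is the starting point of a unique continuous curve $(\Pi_t)_{t\ge0}$ in $\cP_2$, locally absolutely continuous on $(0,\infty)$, such that
\begin{equation}\label{eq:evi}
\frac12\frac{d}{dt}\W_2^2(\Pi_t,\Pi)\le\F(\Pi)-\F(\Pi_t)\qquad\text{for all }\Pi\in\mathcal D\text{ and a.e. }t>0.
\end{equation}
This flow is a $\W_2$-contraction and $\F(\Pi_t)-\F(\Pi_\beta)\le\W_2^2(\Pi_0,\Pi_\beta)/(2t)$. Moreover $\W_p(\Pi_t,\Pi_\beta)\to0$ for all $p<2$.
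\end{thm}

Write $\Delta\F=\F-\F(\Pi_\beta)$. For Riesz potentials we determine exactly when this quantity controls the distance to equilibrium.

\begin{thm}\label{thm:tal}
Let $\varphi=\varphi_s$ with $s>-1$, let $\beta>0$ and $p>1$. There is a constant $C$ such that
\begin{equation}\label{eq:tal}
\W_p^2(\Pi,\Pi_\beta)\le C\,\Delta\F(\Pi)\qquad\text{for all }\Pi\in\cP
\end{equation}
if and only if $p\le\min\{2,2/(1+s)\}$.
\end{thm}

The log-gas is thus the borderline case for $p=2$. Its minimizer is the gap distribution of $\mathrm{Sine}_\beta$ \cite{LS17,EHL21}. Let $|\partial\F|$ denote the local slope of $\F$ in $(\cP_2,\W_2)$.

\begin{cor}\label{cor:exp}
Let $\varphi=\varphi_s$ and $\beta>0$.
\begin{enumerate}[a)]
\item If $-1<s\le0$, every $\Pi_0\in\cP$ of finite free energy lies in $\mathcal D$. With $C$ from \eqref{eq:tal} for $p=2$, it satisfies $\Delta\F(\Pi_0)\le C|\partial\F|^2(\Pi_0)$ and
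\[
\Delta\F(\Pi_t)\le e^{-t/C}\Delta\F(\Pi_0),\qquad \W_2(\Pi_t,\Pi_\beta)\le e^{-t/C}\W_2(\Pi_0,\Pi_\beta).
\]
\item If $s>0$, then $\sup_{\Pi_0\in\mathcal D\setminus\{\Pi_\beta\}}\Delta\F(\Pi_t)/\Delta\F(\Pi_0)=1$ for every $t>0$.
\end{enumerate}
\end{cor}

We obtain \eqref{eq:tal} from the circular Riesz gas of $n\geq2$ points on a circle of length $n$. Its gaps, read from a uniformly chosen point, have a law $\mu_n$ on the simplex $\Delta_n=\{x\in(0,\infty)^n:\sum_i x_i=n\}$, see \eqref{eq:Hn}. For $s=0$ this gas is the circular $\beta$-ensemble. We write $\cC_2$ for the optimal quadratic transport cost on $\R^n$, and $\nabla$ for the Euclidean gradient along $\Delta_n$.

\begin{thm}\label{thm:circ}
Let $\varphi=\varphi_s$ with $-1<s\le1$ and let $\beta>0$.
\begin{enumerate}[a)]
\item The periodic extension of $\mu_n$ converges weakly to $\Pi_\beta$.
\item For $\Pi_0\in\mathcal D$ there are laws $\nu_n$ on $\Delta_n$ with $\cC_2(\nu_n,\Pi_0^{1,n})=o(n)$. For any such sequence, let $\nu_n(t)$ be the law at time $t$ of the diffusion with Dirichlet form $\int|\nabla f|^2d\mu_n$ started from $\nu_n$. Then $\cC_2(\nu_n(t),\Pi_t^{1,n})=o(n)$ for every $t>0$.
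\item If $s\le0$, there is $C=C(s,\beta)$ such that for all $n$ and all Lipschitz $f$ with $\int f^2d\mu_n=1$,
\[
\int f^2\log f^2\,d\mu_n\le C\int|\nabla f|^2d\mu_n .
\]
\end{enumerate}
\end{thm}

Part a) answers the question in \cite{HM25} whether the minimizer for $0<s<1$ is the limit of the circular gas constructed by Boursier \cite{Bou22}. Part b) gives a stochastic description of the flow. The noise acts on the gaps rather than on the points, so for $s=0$ the dynamics is not Dyson's Brownian motion. We do not derive an infinite system of SDEs for the flow, and we do not determine the best constants.

\subsection{Related literature}
The closest work is \cite{HM25}, from which we take the metric and the strategy of lifting finite-dimensional inequalities. It builds on the displacement convexity argument of Erbar, Huesmann and Lebl\'e \cite{EHL21} for the log-gas and on \cite{EHJM25}. On sequences, $\W_p$ is an instance of the $\bar\varrho$-distance of \cite{GNS75}, see also \cite{RS12}. Gradient flows of the free energy of lattice spin systems are studied in \cite{HL25}. Comparing the $k$-th neighbour distance with $k$ by convexity, as in \eqref{eq:def}, goes back to the crystallization results of \cite{SS15,Leb15,Leb16}.

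Uniqueness for the DLR equations of $\mathrm{Sine}_\beta$ was recently proved by Assiotis \cite{Ass26}, and a variational principle by Chabredier and Lebl\'e \cite{CL26}. Assiotis applies the transport inequality of \cite{BL00,Cor17} to the circular gaps and keeps the nearest-neighbour terms, which control ratios of gaps. We start from the same inequality and use all terms. Tail bounds for single gaps of $\beta$-ensembles are proved in \cite{Joh26}. For $-1<s<0$, Pei \cite{Pei26} shows that all limit points of the circular gas are Gibbs measures. By Theorem \ref{thm:circ} there is only one limit point.

Bizeul \cite{Biz23} conjectured that subgaussian log-concave measures satisfy a dimension-free log-Sobolev inequality, and a proof is announced in the preprint \cite{Ope26}. That statement would be a far more general substitute for our Proposition \ref{prop:crit}, once linear functionals of the gaps are shown to be subgaussian. We do not use it. Our short argument combines Rothaus' minimizers \cite{Rot81} with Bochner's formula and the inequalities of Otto and Villani \cite{OV00}.

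\subsection{Overview of the article}
Section \ref{sec:prelim} collects notation and two approximation lemmas. Theorem \ref{thm:convex} is proved in Section \ref{sec:convex} and Theorem \ref{thm:flow} in Section \ref{sec:flow}. In Section \ref{sec:long} we treat the limit of the circular gas and identify $\cW$ with the electric energy. Section \ref{sec:lsi} contains the log-Sobolev inequality and the proofs of Theorem \ref{thm:tal} and Corollary \ref{cor:exp}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts, see \cite[Sections 2 and 3]{HM25}. The functional $\cE$ is affine and weakly lower semicontinuous, and it equals the specific entropy of the point process relative to the Poisson process. The infimum defining $\W_p$ is attained, and $\W_p$ is an extended metric. Stationary couplings with a common marginal can be glued, conditionally independently, to a jointly stationary process. Restricting an optimal coupling to $n$ coordinates gives
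\begin{equation}\label{eq:restrict}
\cC_2(\Pi_0^{1,n},\Pi_1^{1,n})\le n\,\W_2^2(\Pi_0,\Pi_1).
\end{equation}

For a random vector $Z$ in $[0,\infty)^n$ we abbreviate $\ent(Z)=\ent(\mathsf{law}(Z)|\gamma^{\otimes n})$. This is $\E\sum_i Z_i$ minus the differential entropy of $Z$. For an interval $I\subset\Z$ we put $x_I=\sum_{i\in I}x_i$. With $\varphi'$ the right derivative, let
\[
D(y,x)=\varphi(y)-\varphi(x)-\varphi'(x)(y-x)\ge0 .
\]
Since $\E S_k=k$, we have $\cW(\Pi)=\sum_k\E D(S_k,k)$. In particular $\cW$ is weakly lower semicontinuous on $\cP$.

If $Z=(Z_1,\dots,Z_n)$ has entries in $[0,\infty)^d$ and law $\nu$, its \emph{stationarization} $\bar Z$ is the periodic extension of $Z$, shifted by an independent uniform element of $\{1,\dots,n\}$. We denote the law of $\bar Z$ by $\bar\nu$. Stationarizations with bounded means are tight, and their limit points are stationary. For stationary $\Pi$ the stationarization of $\Pi^{1,n}$ converges weakly to $\Pi$.

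\begin{lem}\label{lem:stat}
Let $Z^n$ be random vectors in $[0,\infty)^n$ with $\bar Z^n\to\Pi$ in law along a subsequence. Then $\cE(\Pi)\le\liminf\frac1n\ent(Z^n)$ along this subsequence.
\end{lem}
\begin{proof}
Fix $m$. Relative entropy with respect to a product measure is superadditive. Apply this to $\lfloor n/m\rfloor$ consecutive blocks of length $m$ and average over the cyclic shifts. By convexity of the entropy, $\lfloor n/m\rfloor\ent(\bar Z_1^n,\dots,\bar Z^n_m)\le\ent(Z^n)$. Now use lower semicontinuity and take the supremum over $m$.
\end{proof}

\begin{lem}\label{lem:mccann}
Let $p>1$ and let $X,Y$ be random vectors in $[0,\infty)^n$ of finite entropy. There is a coupling $(X',Y')$ of their laws with $\E\|X'-Y'\|_p^p\le\E\|X-Y\|_p^p$ and
\[
\ent((1-t)X'+tY')\le(1-t)\ent(X)+t\,\ent(Y)\qquad\text{for all }t\in[0,1].
\]
\end{lem}
\begin{proof}
For compactly supported laws and a smooth cost $c(x-y)$ with positive definite Hessian, the optimal coupling satisfies the entropy inequality. This is McCann's displacement convexity \cite{McC97}, see \cite{CGH04} and \cite[Remark 5.16]{Vil03} for general costs. Apply it with $c(v)=\sum_i(\eps+v_i^2)^{p/2}$ to the law of $(X,Y)$ conditioned on $|X|+|Y|\le R$. Let $\eps\to0$ and then $R\to\infty$ along subsequences. The entropies of the conditioned marginals converge by dominated convergence. The cost and the entropy of the interpolant are lower semicontinuous.
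\end{proof}

\section{Optimal couplings and convexity of the free energy}\label{sec:convex}

A stationary optimal coupling need not be optimal in any finite window, so Lemma \ref{lem:mccann} does not apply to it directly. We will recouple it inside small cells, which changes it only slightly. The price is the entropy of the cell given the interpolant, and this is negligible by the following non-branching property.

\begin{lem}\label{lem:nonbranch}
Let $p>1$ and $0<t<1$, and let $(X,Y)$ be a $\W_p$-optimal coupling of finite cost. Then $(X,Y)$ is almost surely a measurable function of $Z=(1-t)X+tY$.
\end{lem}
\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be conditionally independent copies given $Z$, and put $V=Y-X$ and $V'=Y'-X'$. Then $(X,Y')$ is a stationary coupling with the same marginals, and $Y'-X=tV+(1-t)V'$. By optimality,
\[
\E|tV_1+(1-t)V_1'|^p\ge t\,\E|V_1|^p+(1-t)\E|V_1'|^p .
\]
Strict convexity gives $V_1=V_1'$, and stationarity gives $V=V'$. So $V$ is a function of $Z$, and hence so are $X$ and $Y$.
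\end{proof}

\begin{thm}\label{thm:entropy}
Let $p>1$ and let $\U$ be a $\W_p$-optimal coupling of $\Pi_0,\Pi_1\in\cP$ of finite cost. Then $\cE(\Pi_t)\le(1-t)\cE(\Pi_0)+t\cE(\Pi_1)$ for $0<t<1$.
\end{thm}
\begin{proof}
We may assume that $e:=(1-t)\cE(\Pi_0)+t\cE(\Pi_1)$ is finite. Fix a finite partition of $[0,\infty)$ into intervals and let $q(x)$ be the interval containing $x$. For a pair of sequences we call $A_i=(q(X_i),q(Y_i))$ the $i$-th label. We write $\sH$ for Shannon entropy.

\textit{Step 1}: Recoupling. Condition the first $n$ coordinates of $\U$ on their labels, and apply Lemma \ref{lem:mccann} to each conditional law. Mixing the resulting couplings gives a coupling $(X^n,Y^n)$ of $\Pi_0^{1,n}$ and $\Pi_1^{1,n}$ of cost at most $n\W_p^p(\Pi_0,\Pi_1)$. The cells are product sets, so its label vector $A^n$ has the same law as under $\U$. Put $Z^n=(1-t)X^n+tY^n$. For any random vector $Q$ and $\gamma_n=\gamma^{\otimes n}$,
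\[
\sum_a\Prob(A^n=a)\,\ent\big(\mathsf{law}(Q\mid A^n=a)\,\big|\,\gamma_n\big)=\ent(Q)+\sH(A^n)-\sH(A^n\mid Q).
\]
We average the inequality of Lemma \ref{lem:mccann} over $a$ and use this identity for $Q=X^n,Y^n,Z^n$. The terms $\sH(A^n)$ cancel, and we obtain
\begin{equation}\label{eq:recouple}
\ent(Z^n)\le ne+\sH(A^n\mid Z^n).
\end{equation}

\textit{Step 2}: The last term is $o(n)$ along a subsequence. Choose the subsequence so that the stationarizations of $(X^n,Y^n)$ converge in law to some $(\tilde X,\tilde Y)$. This is a stationary coupling of $\Pi_0$ and $\Pi_1$, and it is optimal by Fatou's lemma. Its marginals have no atoms, so its label process $\tilde A$ has the same law as under $\U$. By Lemma \ref{lem:nonbranch}, $\tilde A_0$ is a function of $\tilde Z=(1-t)\tilde X+t\tilde Y$.

Let $q_m$ be increasing finite partitions into intervals which generate the Borel sets and whose positive endpoints are not atoms of $\tilde Z_0$. We take indices modulo $n$. By subadditivity, and since conditional entropy is concave in the joint law,
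\[
\frac1n\sH(A^n\mid Z^n)\le\frac1n\sum_{i=1}^n\sH\big(A_i^n\mid q_m(Z^n_{i+j}),|j|\le m\big)\le\sH\big(\bar A^n_0\mid q_m(\bar Z^n_j),|j|\le m\big).
\]
As $n\to\infty$ the right-hand side converges to $\sH(\tilde A_0\mid q_m(\tilde Z_j),|j|\le m)$. By martingale convergence this tends to $\sH(\tilde A_0\mid\tilde Z)=0$ as $m\to\infty$.

\textit{Step 3}: Conclusion. By \eqref{eq:recouple} and Lemma \ref{lem:stat}, $\cE(\mathsf{law}(\tilde Z))\le e$. Now let $q$ run through partitions whose mesh tends to zero on compact sets. Since the label processes agree in law, the corresponding laws of $(\tilde X,\tilde Y)$ converge weakly to $\U$. Lower semicontinuity gives $\cE(\Pi_t)\le e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By \eqref{eq:def}, every stationary coupling satisfies
\begin{equation}\label{eq:energy}
\cW(\Pi_t)=(1-t)\cW(\Pi_0)+t\cW(\Pi_1)-\gain_t(\U).
\end{equation}
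Together with Theorem \ref{thm:entropy} this gives \eqref{eq:convex}. At infinite distance, apply Lemma \ref{lem:mccann} to $\Pi_0^{1,n}$ and $\Pi_1^{1,n}$, stationarize, and take a limit point. By Lemma \ref{lem:stat} it satisfies the entropy inequality, and hence \eqref{eq:convex}.

Finally let $(\Pi_t)$ be any constant speed geodesic and fix $t$. Glue optimal couplings $(X,Z)$ of $\Pi_0,\Pi_t$ and $(Z,Y)$ of $\Pi_t,\Pi_1$. Then
\[
\W_p(\Pi_0,\Pi_1)\le\|Y_1-X_1\|_{L^p}\le\|Z_1-X_1\|_{L^p}+\|Y_1-Z_1\|_{L^p}=\W_p(\Pi_0,\Pi_1).
\]
So $(X,Y)$ is optimal, and equality in Minkowski's inequality forces $Z=(1-t)X+tY$. Thus \eqref{eq:convex} applies. For strictly convex $\varphi$ the gain vanishes only if $X=Y$.
\end{proof}

\begin{rem}\label{rem:short}
The short-range potentials of \cite{HM25} are regular and satisfy $(\varphi(x)(n-x))''\ge nf(x)>0$ on $(0,n/2)$. Letting $n\to\infty$ shows $\varphi''>0$, and regularity then gives $\varphi\ge0$ and $\sum_k\varphi(k)<\infty$. By Campbell's formula the mean energy per unit length in an interval of length $n$ is $\sum_k\E[\varphi(S_k)(1-S_k/n)_+]$. This increases to $\cW(\Pi)+\sum_k\varphi(k)$, so these potentials are covered.
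\end{rem}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:convex} fails for $p=1$, even if $\varphi=0$. Take independent signs $\sigma_i$ and independent $a_i$ uniform on $[0,1/4]$, and put $X_i=1+\sigma_ia_i$ and $Y_i=1+\sigma_i(1/2-a_i)$. This coupling is optimal because $|Y_1-X_1|=|Y_1-1|-|X_1-1|$, but its midpoint has atoms.

It also fails for every continuous $\varphi$ of bounded support which is not convex. Choose $a_0,a_1>0$ violating midpoint convexity and put $a_t=(1-t)a_0+ta_1$. Let the gaps alternate between $a_t$ and $L-a_t$, with $L$ large, a uniform phase and a small independent noise. Mix this law with a fixed law of very short independent gaps to make the mean one. The obvious coupling is monotone in the first gap, hence optimal. Along it $\cE$ is constant, while $\cW$ is not convex.
\end{rem}

\section{Minimizers and gradient flow -- EVI}\label{sec:flow}

\begin{prop}\label{prop:min}
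If $\F\not\equiv\infty$, then $\F$ has a minimizer in $\cP$ whose gaps have moments of all orders. If $\varphi$ is strictly convex, the minimizer is unique.
\end{prop}
\begin{proof}
Let $K_n(x)=\sum_{I\subset[1,n]}D(x_I,|I|)$, the sum being over intervals, and let $m_n=e^{-\beta K_n}\gamma^{\otimes n}$. Put $\one=(1,\dots,1)$ and $\Lambda(\lambda)=\log\int e^{\langle\lambda,x-\one\rangle}dm_n$. This function is lower semicontinuous, and it is coercive because $\one$ is an interior point of the support. The set where it is finite is open, since integrable log-concave densities decay exponentially. So $\Lambda$ has a critical point $\lambda$. The probability measure $\nu_n$ proportional to $e^{\langle\lambda,x\rangle}m_n$ is log-concave and has mean $\one$.

On laws with mean $\one$, the functional $G_n(\nu)=\ent(\nu|\gamma^{\otimes n})+\beta\int K_nd\nu$ equals $\ent(\nu|\nu_n)-\Lambda(\lambda)$. Hence
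\[
G_n(\nu_n)\le G_n(\Pi^{1,n})\le n\F(\Pi)\qquad\text{for all }\Pi\in\cP .
\]
The coordinates of $\nu_n$ are non-negative and log-concave with mean one, so each of their moments is bounded by a universal constant. A limit point $\Pi_\beta$ of $\bar\nu_n$ therefore lies in $\cP$ and has all moments. Lemma \ref{lem:stat}, and weak convergence tested against $D(S_k,k)\wedge M$ for fixed $k$ and $M$, give $\F(\Pi_\beta)\le\limsup G_n(\nu_n)/n\le\inf\F$. Uniqueness follows from \eqref{eq:convex}.
\end{proof}

We use the following form of \cite[Theorems 4.0.4, 4.1.2 and 2.4.15]{AGS08}.

\begin{thm}\label{thm:ags}
Let $(S,d)$ be a complete metric space and let $F:S\to[0,\infty]$ be proper and lower semicontinuous. Assume that for all $w,v_0,v_1\in\{F<\infty\}$ there is a curve $(v_t)$ from $v_0$ to $v_1$ with $F(v_t)\le(1-t)F(v_0)+tF(v_1)$ and
\begin{equation}\label{eq:gengeo}
d^2(w,v_t)\le(1-t)d^2(w,v_0)+t\,d^2(w,v_1)-t(1-t)d^2(v_0,v_1).
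\end{equation}
Then every $u_0$ in the closure of $\{F<\infty\}$ is the starting point of a unique solution $(u_t)$ of the evolution variational inequality \eqref{eq:evi} for $F$ and $d$. The flow is a contraction semigroup, $F(u_t)\le F(v)+d^2(u_0,v)/(2t)$ for all $v$, and $\frac d{dt}F(u_t)=-|\partial F|^2(u_t)$ a.e. If $F(u_0)<\infty$, then $\Psi=F+d^2(u_0,\cdot)/(2\tau)$ has a unique minimizer $J_\tau u_0$, and
\begin{equation}\label{eq:jko}
d^2(v,J_\tau u_0)\le2\tau\big(\Psi(v)-\min\Psi\big),\qquad d^2(u_t,J_{t/m}^mu_0)\le\frac tmF(u_0).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The space $(\cP_2,\W_2)$ is complete. Indeed, gluing optimal couplings along a sequence with summable distances gives jointly stationary processes which converge in $L^2$. Convergence in $\W_2$ implies weak convergence, so $\F$ is lower semicontinuous.

Let $\Pi_*,\Pi_0,\Pi_1\in\mathcal D$. Let $Z^n$ have law $\Pi_*^{1,n}$, and let $X^n,Y^n$ be its images under the Brenier maps to $\Pi_0^{1,n}$ and $\Pi_1^{1,n}$. The entropy is convex along $(1-t)X^n+tY^n$ by \cite[Proposition 9.3.9]{AGS08}. Let $(Z,X,Y)$ be a limit point of the stationarized triples and let $\Pi_t=\mathsf{law}((1-t)X+tY)$. By Lemma \ref{lem:stat} and \eqref{eq:energy}, $\F(\Pi_t)\le(1-t)\F(\Pi_0)+t\F(\Pi_1)$. By \eqref{eq:restrict} and Fatou's lemma the couplings $(Z,X)$ and $(Z,Y)$ are optimal. Hence \eqref{eq:gengeo} follows from the identity
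\[
|Z_1-(1-t)X_1-tY_1|^2=(1-t)|Z_1-X_1|^2+t|Z_1-Y_1|^2-t(1-t)|X_1-Y_1|^2 .
\]
Theorem \ref{thm:ags} and Proposition \ref{prop:min} now give all claims but the last.

Let $\U_t$ be a $\W_2$-optimal coupling of $\Pi_\beta$ and the flow at time $t$. Its cost is bounded by contraction. By \eqref{eq:convex} and minimality, $\beta\,\gain_{1/2}(\U_t)\le\frac12\Delta\F(\Pi_t)\to0$. The integrand of the term $k=1$ is bounded away from zero on $\{|x-y|\ge\delta,\ x,y\le1/\delta\}$. So $X_1-Y_1\to0$ in probability, and hence in $L^p$ for $p<2$.
\end{proof}

\section{Long-range interactions and the circular gas}\label{sec:long}

From now on $\varphi=\varphi_s$ with $s>-1$, and $c,C>0$ denote constants depending only on $s$ and $\beta$. We have $\varphi''(x)=\kappa x^{-s-2}$ with $\kappa=\kappa(s)>0$. The function $\Phi(r)=D(r,1)$ is convex and grows linearly. This gives
\begin{equation}\label{eq:Phi}
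D(y,x)=x^{-s}\Phi(y/x),\qquad \Phi(r)\ge c\frac{(r-1)^2}{\max\{r,1\}},\qquad \Phi(r)\le C\min\{r,(r-1)^2\}\ \text{ for }r\ge\tfrac14 .
\end{equation}

\begin{ex}\label{ex:hole}
For an integer $L\ge2$ let $y$ be the $L$-periodic sequence with one gap $(L+1)/2$ and $L-1$ gaps $1/2$ per period. Let $\Pi^L\in\cP_2$ be the law of $X_i=y_{i+\Theta}+\xi_i-\xi_{i-1}$, where $\Theta$ is uniform modulo $L$ and the $\xi_i$ are uniform on $[0,1/4]$, all independent. Conditioning on $\Theta$ and $\xi_0$ shows $\cE(\Pi^L)\le1+\log4$. Since $S_k\ge k/4$ and $|S_k-k|\le L$, \eqref{eq:Phi} gives
\begin{equation}\label{eq:hole}
\F(\Pi^L)\le C\sum_{k\le L}k^{-s}+CL^2\sum_{k>L}k^{-s-2}\le C\sum_{k\le L}k^{-s},\qquad\text{while}\qquad \E X_1^p\ge2^{-p}L^{p-1}.
\end{equation}
In particular $\F\not\equiv\infty$.
\end{ex}

For the rest of this section let $-1<s\le1$. We extend $x\in\Delta_n$ periodically and write $\sum_I$ for the sum over all finite intervals $I\subset\Z$ modulo translation by $n$. With $\lambda_n$ the uniform law on $\Delta_n$, put
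\begin{equation}\label{eq:Hn}
H_n(x)=\sum_ID(x_I,|I|),\qquad \mu_n=\frac1{Z_n}e^{-\beta H_n}\lambda_n .
\end{equation}
As $|x_I-|I||\le n$, the series defines a smooth convex function on $\Delta_n$. Let $g_n$ be the periodic Riesz kernel, given by $g_n''(u)=\sum_{m\in\Z}\varphi''(|u+mn|)$ and $g_n(u)=g_n(n-u)$. Then $H_n$ has the same Hessian as $\sum_{i<j}g_n(z_j-z_i)$, where $z_i=x_{[1,i]}$ are the positions. Both functions are cyclically invariant, so they differ by a constant. Thus $\mu_n$ is the gap law of the circular Riesz gas. For $s=0$ one has $g_n(u)=-\log\sin(\pi u/n)$ up to a constant. We set
\[
F_n(\nu)=\frac1n\Big(\beta\int H_nd\nu+\ent(\nu|\lambda_n)\Big)=F_n(\mu_n)+\frac1n\ent(\nu|\mu_n),\qquad d_n^2=\frac1n\cC_2 .
\]

\begin{prop}\label{prop:gamma}
\begin{enumerate}[a)]
\item If $\bar\nu_n\to\Pi$ weakly and $F_n(\nu_n)$ is bounded along a subsequence, then $\Pi\in\cP$ and $\F(\Pi)\le\liminf F_n(\nu_n)$ along it.
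\item Let $\Pi\in\cP$ with $\cW(\Pi)<\infty$. Then $S_n/n\to1$ in probability, and there are laws $\nu_n$ on $\overline{\Delta_n}$ with $\bar\nu_n\to\Pi$ weakly and
\[
\limsup\frac1n\int H_nd\nu_n\le\cW(\Pi),\qquad\limsup\frac1n\ent(\nu_n|\lambda_n)\le\cE(\Pi).
\]
If $\Pi\in\cP_2$, then also $d_n(\nu_n,\Pi^{1,n})\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Item a)} By Fatou's lemma, $\sum_k\E_\Pi D(S_k,k)\le\liminf\frac1n\int H_nd\nu_n<\infty$. By Jensen's inequality the left-hand side is at least $\Phi(\E_\Pi X_1)\sum_kk^{-s}$, so $\E_\Pi X_1=1$. Under $\gamma^{\otimes n}$ the empirical mean $M$ is independent of the normalized vector, which has law $\lambda_n$. Multiplying a sample of $\nu_n$ by an independent copy of $M$ therefore gives a vector of entropy $\ent(\nu_n|\lambda_n)$. Since $M\to1$ in probability, Lemma \ref{lem:stat} bounds $\cE(\Pi)$.

\textit{Item b), Step 1}: Construction. Put $a_k=k\,\E\Phi(S_k/k)$, so that $\cW(\Pi)=\sum_kk^{-s-1}a_k$. By convexity of $\Phi$ the sequence $(a_k)$ is subadditive. Averaging $a_n\le a_k+a_{n-k}$ over $n/4\le k\le3n/4$ gives
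\begin{equation}\label{eq:ak}
a_n\le Cn^s\sum_{k\ge n/4}k^{-s-1}a_k=o(n^s),\qquad\text{hence}\qquad\sum_{j\le n}a_j=o(n^{s+1}).
\end{equation}
In particular $a_n/n\to0$, so $M=S_n/n\to1$ in probability. Choose $\eps_n\to0$ such that $G_n=\{|M-1|\le\eps_n\}$ has probability tending to one. Let $\nu_n$ be the law of $(X_1,\dots,X_n)/M$ given $G_n$.

We couple $\nu_n$ with $\Pi^{1,n}$ by using $(X_1,\dots,X_n)/M$ on $G_n$ and an independent sample off $G_n$. If $\E X_1^q<\infty$, the averages $\frac1n\sum_{i\le n}X_i^q$ are uniformly integrable, so this coupling has $\ell^q$-cost $o(n)$. Taking $q=1$ and $q=2$ gives both convergence statements. Entropy decreases under the normalization map, so
\[
\ent(\nu_n|\lambda_n)\le\frac{\ent(\Pi^{1,n}|\gamma^{\otimes n})+\log2}{\Prob(G_n)} .
\]

\textit{Step 2}: The energy. Let $\tilde X$ be the periodic extension of $(X_1,\dots,X_n)$ and let $x=\tilde X/M$. For $k\le n$, the $n$ sums $\tilde X_I$ with $|I|=k$ have average $Mk$. Using homogeneity, and that $u\mapsto\sum_{|I|=k}D(\tilde X_I,u)$ is minimal at this average, we get
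\[
\sum_{|I|=k}D(x_I,k)=M^s\sum_{|I|=k}D(\tilde X_I,Mk)\le M^s\sum_{|I|=k}D(\tilde X_I,k).
\]
An interval which wraps around splits into pieces of lengths $j$ and $k-j$, and each $j<k$ occurs once. By convexity of $\Phi$,
\[
b_k:=\frac1n\E\sum_{|I|=k}D(\tilde X_I,k)\le k^{-s-1}\Big(a_k+\frac2n\sum_{j<k}a_j\Big).
\]
Longer intervals have length $mn+k$ with $m\ge1$ and $1\le k\le n$. For $u\in[0,n]$, \eqref{eq:Phi} gives
\[
D(mn+u,mn+k)\le C(mn)^{-s-2}(u-k)^2\le Cm^{-s-2}(k/n)^{s+1}D(u,k).
\]
Summing over $m$ yields
\[
\frac1n\int H_nd\nu_n\le(1+o(1))\sum_{k\le n}\big(1+C(k/n)^{s+1}\big)b_k .
\]
By \eqref{eq:ak}, $\sum_{k\le n}b_k\le\cW(\Pi)+o(1)$ and $\sum_{k\le n}(k/n)^{s+1}b_k\le3n^{-s-1}\sum_{k\le n}a_k=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ} a) and b)]
The law $\mu_n$ minimizes $F_n$. By Proposition \ref{prop:gamma}, every limit point of $\bar\mu_n$ minimizes $\F$ and $F_n(\mu_n)\to\F(\Pi_\beta)$. This proves a). It also shows that, for $\F(\Pi)<\infty$, the laws of Proposition \ref{prop:gamma} b) satisfy
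\begin{equation}\label{eq:relent}
\frac1n\ent(\nu_n|\mu_n)\to\Delta\F(\Pi).
\end{equation}

For b), recall that $\mu_n$ is log-concave. Hence Theorem \ref{thm:ags} applies to $F_n$ and $d_n$, and the resulting flow is $\nu_n(t)$ \cite{ASZ09}. By contraction it suffices to treat the initial laws of Proposition \ref{prop:gamma} b). By the second bound in \eqref{eq:jko}, together with \eqref{eq:restrict}, it suffices to iterate the following claim. If $\Pi\in\mathcal D$, $F_n(\nu_n)<\infty$ and $d_n(\nu_n,\Pi^{1,n})\to0$, then $d_n(J_\tau\nu_n,(J_\tau\Pi)^{1,n})\to0$.

Let $\Psi_n$ and $\Psi$ be the functionals minimized by $J_\tau\nu_n$ and $J_\tau\Pi$. Let $\tilde\nu_n$ be the sequence of Proposition \ref{prop:gamma} b) for $J_\tau\Pi$. By \eqref{eq:restrict}, $\limsup\Psi_n(\tilde\nu_n)\le\min\Psi$. Conversely, stationarize optimal couplings of $\nu_n$ and $J_\tau\nu_n$. Proposition \ref{prop:gamma} a) and Fatou's lemma give $\liminf\min\Psi_n\ge\min\Psi$. The first bound in \eqref{eq:jko} now shows $d_n(\tilde\nu_n,J_\tau\nu_n)\to0$, which proves the claim.
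\end{proof}

We turn to the electric energy $\cW^{elec}$ of \cite{LS17,Leb16} for $0\le s<1$, normalized so that each pair of points is counted once. For a stationary point process $\xi$ of intensity one with law $\sP$, let
\[
\cW^{mod}(\sP)=\liminf_{R\to\infty}\frac1R\Big(\E\sum_{x<y\text{ in }\xi\cap[0,R]}\varphi(y-x)-\frac12\iint_{[0,R]^2}\varphi(|x-y|)\,dx\,dy\Big).
\]
Let $N_r$ be the number of points in $(0,r)$, and call $\sP$ \emph{class-1-hyperuniform} if $\sup_r\mathrm{Var}\,N_r<\infty$. We need only the following two facts from \cite[Theorem 1 and Proposition 5.3]{Leb16}, see also \cite[Section 6]{HM25}.
\begin{enumerate}
\item[(E1)] $\cW^{elec}$ is weakly lower semicontinuous, and $\cW^{elec}\le\cW^{mod}$ on class-1-hyperuniform processes.
\item[(E2)] If $\cW^{elec}(\sP)<\infty$, then $\sP$ is a weak limit of class-1-hyperuniform $\sP^N$ with $\cW^{mod}(\sP^N)\to\cW^{elec}(\sP)$.
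\end{enumerate}
The stationary lattice $\sP_\Z$ has finite energy $c_s:=\cW^{mod}(\sP_\Z)$.

\begin{prop}\label{prop:elec}
Let $0\le s<1$ and let $\sP$ have gap distribution $\Pi\in\cP$. Then $\cW^{elec}(\sP)=\cW(\Pi)+c_s$.
\end{prop}
\begin{proof}
By Campbell's formula, $\E N_r^2=r+2\sum_k\E(r-S_k)_+$. Therefore
\[
\sigma_\sP(r):=\tfrac12\big(\E_\sP N_r^2-\E_{\sP_\Z}N_r^2\big)=\sum_{k\geq1}\big(\E(r-S_k)_+-(r-k)_+\big)\ge0 .
\]
Taylor's formula and Tonelli's theorem give
\begin{equation}\label{eq:var}
\cW(\Pi)=\int_0^\infty\sigma_\sP(r)\varphi''(r)\,dr .
\end{equation}
The mean pair energy in $[0,R]$ is $\sum_k\E g(S_k)$ with $g(x)=\varphi(x)(R-x)_+$. We write $g(x)=\int(r-x)_+\,g''(dr)$ and use $-\varphi'(r)=r\varphi''(r)/(s+1)$. This gives
\[
\frac1R\sum_{k\geq1}\big(\E g(S_k)-g(k)\big)=\int_0^R\sigma_\sP(r)\varphi''(r)\Big(1+\frac{1-s}{1+s}\,\frac rR\Big)dr+\frac{\varphi(R)\sigma_\sP(R)}R .
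\]
If $\sigma_\sP$ is bounded, the right-hand side converges to \eqref{eq:var}, whether this is finite or not. Hence $\cW^{mod}=\cW+c_s$ on class-1-hyperuniform processes.

By Fatou's lemma, \eqref{eq:var} is weakly lower semicontinuous in $\sP$, so (E2) gives $\cW(\Pi)+c_s\le\cW^{elec}(\sP)$. For the converse assume $\cW(\Pi)<\infty$ and take $\nu_n$ from Proposition \ref{prop:gamma} b). The point processes with gap distributions $\bar\nu_n$ are periodic, hence class-1-hyperuniform, and $\cW(\bar\nu_n)=\frac1n\int H_nd\nu_n$. They converge weakly to $\sP$ by \cite[Lemma 2.10]{HM25}; the first gaps are uniformly integrable because their means converge to the mean of the limit. Now apply (E1).
\end{proof}

\section{Log-Sobolev and Talagrand inequalities}\label{sec:lsi}

The nearest-neighbour terms of $H_n$ have Hessian $\kappa\sum_ix_i^{-s-2}v_i^2$, which degenerates at large gaps. We first show that such a degeneracy is harmless if large gaps are costly enough in entropy.

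\subsection{A criterion}
We say that $\mu$ satisfies $\mathrm{LSI}(\rho)$ if $\rho\int f^2\log f^2d\mu\le2\int|\nabla f|^2d\mu$ for all Lipschitz $f$ with $\int f^2d\mu=1$. By \cite{OV00,BGL01} this implies
\begin{equation}\label{eq:ov}
\cC_2(\nu,\mu)\le\frac2\rho\,\ent(\nu|\mu)\qquad\text{for all }\nu .
\end{equation}

\begin{prop}\label{prop:crit}
Let $\Omega$ be a bounded, convex, relatively open subset of an affine subspace of $\R^n$. Let $\mu=e^{-V}dx$ be a probability measure on $\Omega$ with $V$ smooth. Assume that for some $A>0$ and some non-increasing $w:[0,\infty)\to(0,\infty)$,
\begin{enumerate}[i)]
\item $\nabla^2V(x)(v,v)\ge\sum_iw(|x_i|)v_i^2$ for all $x\in\Omega$ and all tangent vectors $v$;
\item $\sum_{i\in J}\int x_i^2d\nu\le A\big(\ent(\nu|\mu)+|J|\big)$ for all laws $\nu$ and all $J\subset\{1,\dots,n\}$.
\end{enumerate}
Then $\mu$ satisfies $\mathrm{LSI}(\rho)$ with a constant $\rho>0$ depending only on $A$ and $w$.
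\end{prop}
\begin{proof}
Conditioning $\mu$ on a convex subset of measure at least $1/2$ preserves i), and it preserves ii) with $2A$ in place of $A$. By exhaustion we may thus assume that $\partial\Omega$ is smooth and that $V$ is smooth on $\overline\Omega$. The optimal constant $\rho$ is then positive and finite. Put $\alpha=2\rho$ and $L=\Delta-\nabla V\cdot\nabla$.

\textit{Step 1}: An extremal measure. Consider
\[
\mathcal J(f)=2\int|\nabla f|^2d\mu-\alpha\int f^2\log f^2d\mu,\qquad \int f^2d\mu=1 .
\]
Its infimum $m$ is negative because $\alpha>\rho$. As in \cite{Rot81}, it is attained at some $f\ge0$, by the compact embedding of $H^1$ into $L^q$ for some $q>2$. The minimizer solves
\[
-2Lf=\alpha f\log f^2+mf
\]
with Neumann boundary conditions. The strong maximum principle and Hopf's lemma hold for the nonlinearity $f\log f$ \cite{Vaz84}. Together with elliptic regularity they show that $f$ is positive and smooth on $\overline\Omega$. Put
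\[
\nu=f^2\mu,\qquad u=\log f^2,\qquad v=\nabla u\in\R^n,\qquad h=\ent(\nu|\mu),\qquad\cI=\int|v|^2d\nu .
\]
The inequality $m<0$ means that $\cI<2\alpha h$; in particular $h>0$. If $\int g^2d\nu=1$, an integration by parts using the equation for $f$ gives
\[
0\le\mathcal J(fg)-m=2\int|\nabla g|^2d\nu-\alpha\int g^2\log g^2d\nu .
\]
Thus $\nu$ satisfies $\mathrm{LSI}(\alpha)$.

\textit{Step 2}: Bochner's formula. We have $Lu+\frac12|\nabla u|^2=-\alpha u-m$. Differentiating gives
\[
(L+\nabla u\cdot\nabla)v-\nabla^2V\,v=-\alpha v ,
\]
where $L+\nabla u\cdot\nabla$ is the generator of $\nu$. Multiply by $v$ and integrate against $\nu$. By the Neumann condition and the convexity of $\Omega$, the outer normal derivative of $|v|^2$ is non-positive. With i) we obtain
\begin{equation}\label{eq:bochner}
\sum_i\int\big(|\nabla v_i|^2+w(|x_i|)v_i^2\big)d\nu\le\alpha\cI .
\end{equation}

\textit{Step 3}: Coordinates which are rarely large carry little Fisher information. Put
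\[
R^2=2Ae^{200},\qquad E_i=\{|x_i|>R\},\qquad J=\{i:\nu(E_i)>e^{-200}\}.
\]
For $i\notin J$ we have $\int\exp(200\cdot\one_{E_i})d\nu\le2$. The variational formula for the entropy and $\mathrm{LSI}(\alpha)$ for $\nu$, applied to $v_i$, give
\[
200\int_{E_i}v_i^2d\nu\le\frac2\alpha\int|\nabla v_i|^2d\nu+\int v_i^2d\nu .
\]
Off $E_i$ we use $w(|x_i|)\ge w(R)$. Summing and using \eqref{eq:bochner},
\begin{equation}\label{eq:offJ}
\sum_{i\notin J}\int v_i^2d\nu\le\Big(\frac3{200}+\frac\alpha{w(R)}\Big)\cI .
\end{equation}

\textit{Step 4}: The other coordinates are cheap to transport. By ii),
\[
2A|J|\le\sum_{i\in J}\int x_i^2d\nu\le A(h+|J|),
\]
so $|J|\le h$. Let $(X,Y)$ be the $\cC_2$-optimal coupling of $\mu$ and $\nu$. Using ii) for both measures, and \eqref{eq:ov},
\begin{equation}\label{eq:onJ}
\sum_{i\in J}\E|Y_i-X_i|^2\le6Ah,\qquad \E|Y-X|^2\le\frac{4h}\alpha .
\end{equation}

\textit{Step 5}: Conclusion. Let $\nu_t$ be the law of $Y+t(X-Y)$. Since $\int e^ud\mu=1$ and $\mu$ is log-concave, displacement convexity gives $\int u\,d\nu_t\le\ent(\nu_t|\mu)\le(1-t)h$, with equality at $t=0$. Differentiating at $t=0$ yields $h\le\E\langle v(Y),Y-X\rangle$. We split the scalar product into $J$ and its complement and apply the Cauchy--Schwarz inequality to each part. By \eqref{eq:offJ}, \eqref{eq:onJ} and $\cI<2\alpha h$,
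\[
h\le h\sqrt{12A\alpha}+h\sqrt{\frac{24}{200}+\frac{8\alpha}{w(R)}} .
\]
As $h>0$, this is impossible if $\alpha\le\frac1{100}\min\{1/A,w(R)\}$.
\end{proof}

\subsection{The entropy cost of large gaps}
For $x\in\Delta_n$ let
\[
r_i(x)=\min\{r\in\{1,2,\dots\}:\ x_{[i-k,i+k]}\le20k\text{ for all }k\ge r\}.
\]

\begin{lem}\label{lem:large}
Let $-1<s\le1$. Every moment of $r_i$ under $\mu_n$ is bounded uniformly in $i$ and $n$. For every $\nu$ there is a coupling $(X,Y)$ of $\mu_n$ and $\nu$ such that, with $r_i=r_i(X)$,
\begin{equation}\label{eq:large}
\sum_{i=1}^n\E\Big[Y_i^{2-s}\,\one_{\{Y_i\ge40r_i\}}+\frac{(Y_i-X_i)^2}{r_i^{s+2}}\,\one_{\{Y_i<40r_i\}}\Big]\le C\,\ent(\nu|\mu_n).
\end{equation}
\end{lem}
\begin{proof}
Assume that the entropy is finite, and let $(X,Y)$ be $\cC_2$-optimal with interpolant $X^t$. Displacement convexity of the entropy relative to $\lambda_n$ gives
\[
0\le\ent(\mathsf{law}(X^t)|\mu_n)\le t\,\ent(\nu|\mu_n)-\beta\,\E\big[(1-t)H_n(X)+tH_n(Y)-H_n(X^t)\big].
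\]
Dividing by $t$ and letting $t\to0$ we obtain, as in \cite{BL00,Cor17,Ass26},
\begin{equation}\label{eq:bregman}
\beta\,\E\sum_ID(Y_I,X_I)\le\ent(\nu|\mu_n).
\end{equation}
We will use that, by \eqref{eq:Phi},
\begin{equation}\label{eq:double}
D(b,a)\ge c\,b\,a^{-s-1}\qquad\text{for }b\ge2a .
\end{equation}

\textit{Step 1}: Moments. Suppose that $B_k=\{x_{[-k,k]}>20k\}$ has positive measure, which forces $n>k$. Take $\nu=\mu_n(\,\cdot\mid B_k)$. Every $X_i$ has mean one by cyclic symmetry, so $X_{[-2k,2k]}\le10k$ with probability at least $1/2$. On this event each of the $(k+1)^2$ intervals with $[-k,k]\subset I\subset[-2k,2k]$ satisfies $D(Y_I,X_I)\ge ck^{-s}$ by \eqref{eq:double}. These intervals are distinct modulo $n$. So \eqref{eq:bregman} gives $\mu_n(B_k)\le\exp(-ck^{2-s})$. Since $\{r_0>r\}=\bigcup_{k\ge r}B_k$, all moments are bounded.

\textit{Step 2}: Proof of \eqref{eq:large}. Call $i$ \emph{large} if $Y_i\ge40r_i$. If $i$ is not large, then $X_i,Y_i\le40r_i$, and so $D(Y_i,X_i)\ge c\,r_i^{-s-2}(Y_i-X_i)^2$. This bounds the second term.

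For large $i$ put $k_i=\lfloor Y_i/40\rfloor\ge r_i$, and write $i\prec I$ if $i\in I\subset[i-k_i,i+k_i]$. In that case $X_I\le20k_i\le Y_i/2\le Y_I/2$. So if $i\prec I$ for at least one $i$, then \eqref{eq:double} gives
\[
D(Y_I,X_I)\ge c\,X_I^{-s-1}\sum_{i\prec I}Y_i\ge c\sum_{i\prec I}Y_i^{-s}.
\]
Each large $i$ satisfies $i\prec I$ for $(k_i+1)^2\ge(Y_i/40)^2$ intervals. Summing over the pairs $(i,I)$ modulo translation by $n$ gives
\[
\sum_ID(Y_I,X_I)\ge c\sum_{i=1}^nY_i^{2-s}\,\one_{\{i\text{ large}\}} .
\]
Now apply \eqref{eq:bregman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ} c)]
We apply Proposition \ref{prop:crit} to $\mu_n$. The intervals of length one in \eqref{eq:Hn} give i) with $w(r)=\beta\kappa(1+r)^{-s-2}$. Since $s\le0$, we have $Y_i^2\le Y_i^{2-s}\one_{\{Y_i\ge40r_i\}}+1600\,r_i^2$. Hence Lemma \ref{lem:large} gives ii) with $A$ independent of $n$.
\end{proof}

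\subsection{Infinite volume}

\begin{proof}[Proof of Theorem \ref{thm:tal}]
\textit{Step 1}: Sufficiency. The condition on $p$ forces $s<1$. As $\W_p$ increases with $p$, we may take $p=\min\{2,2/(1+s)\}$. We claim that every $\nu$ on $\Delta_n$ has a coupling with $\mu_n$ such that
\begin{equation}\label{eq:finite}
\Big(\frac1n\E\|Y-X\|_p^p\Big)^{2/p}\le\frac Cn\,\ent(\nu|\mu_n).
\end{equation}
For $s\le0$ this follows from Theorem \ref{thm:circ} c) and \eqref{eq:ov}. For $0<s<1$ take the coupling of Lemma \ref{lem:large} and put $\omega_i=Y_i^s+r_i^{s+2}$. For large $i$ we have $|Y_i-X_i|\le Y_i$, so \eqref{eq:large} gives $\sum_i\E[(Y_i-X_i)^2/\omega_i]\le C\,\ent(\nu|\mu_n)$. Since $p/(2-p)=1/s$, H\"older's inequality yields
\[
\Big(\frac1n\E\|Y-X\|_p^p\Big)^{2/p}\le\Big(\frac1n\sum_i\E\frac{(Y_i-X_i)^2}{\omega_i}\Big)\Big(\frac1n\sum_i\E\,\omega_i^{1/s}\Big)^{s}.
\]
The last factor is bounded, because $\sum_iY_i=n$ and the $r_i$ have bounded moments. This proves \eqref{eq:finite}.

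Given $\Pi$ of finite free energy, apply \eqref{eq:finite} to the laws $\nu_n$ of Proposition \ref{prop:gamma} b) and stationarize. By Theorem \ref{thm:circ} a), any limit point is a stationary coupling of $\Pi_\beta$ and $\Pi$. Fatou's lemma and \eqref{eq:relent} give \eqref{eq:tal}.

\textit{Step 2}: Failure for $p>2/(1+s)$. The gaps of $\Pi_\beta$ have a finite $p$-th moment. So \eqref{eq:hole} and Minkowski's inequality show that $\W_p^2(\Pi^L,\Pi_\beta)$ grows at least like $L^{2-2/p}$. On the other hand $\Delta\F(\Pi^L)\le C\sum_{k\le L}k^{-s}$. Since $2-2/p>\max\{1-s,0\}$, inequality \eqref{eq:tal} fails as $L\to\infty$.

\textit{Step 3}: Failure for $p>2$. By Step 2 we may assume $s<0$. By Proposition \ref{prop:gamma} b), $S_n/n\to1$ under $\Pi_\beta$, so its restrictions to invariant sets have mean one. Since $\F$ is affine and has a unique minimizer, $\Pi_\beta$ is ergodic. Fix $\Pi'\ne\Pi_\beta$ of finite free energy and let $\Pi^\eps=(1-\eps)\Pi_\beta+\eps\Pi'$. Then $\Delta\F(\Pi^\eps)=\eps\Delta\F(\Pi')$.

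Weight a stationary coupling of $\Pi^\eps$ and $\Pi_\beta$ by the shift-invariant density $d\Pi'/d\Pi^\eps\le1/\eps$. The first marginal becomes $\Pi'$. The second is stationary and absolutely continuous with respect to $\Pi_\beta$, so it equals $\Pi_\beta$. Hence $\W_p^2(\Pi^\eps,\Pi_\beta)\ge\eps^{2/p}\W_p^2(\Pi',\Pi_\beta)$, and \eqref{eq:tal} fails as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
\textit{Item a)} By \eqref{eq:tal} and $\Pi_\beta\in\cP_2$, finite free energy implies $\Pi_0\in\cP_2$. Convexity along a geodesic to $\Pi_\beta$ gives $\Delta\F\le|\partial\F|\,\W_2(\cdot,\Pi_\beta)$ on $\mathcal D$. With \eqref{eq:tal} this yields $\Delta\F\le C|\partial\F|^2$. By Theorem \ref{thm:ags} and \eqref{eq:evi},
\[
\frac d{dt}\Delta\F(\Pi_t)\le-\frac1C\Delta\F(\Pi_t),\qquad
\frac12\frac d{dt}\W_2^2(\Pi_t,\Pi_\beta)\le-\Delta\F(\Pi_t)\le-\frac1C\W_2^2(\Pi_t,\Pi_\beta).
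\]
Both estimates follow by integration.

\textit{Item b)} The supremum is at most one. Suppose that it is at most $\theta<1$ for some $t>0$. Integrating \eqref{eq:evi} with $\Pi=\Pi_{jt}$ gives
\[
\W_2^2(\Pi_{(j+1)t},\Pi_{jt})\le2t\,\Delta\F(\Pi_{jt})\le2t\,\theta^j\Delta\F(\Pi_0).
\]
So $\Pi_{jt}$ converges in $\W_2$, and its limit is $\Pi_\beta$ by Theorem \ref{thm:flow}. Summing over $j$, we obtain $\W_2^2(\Pi_0,\Pi_\beta)\le2t(1-\sqrt\theta)^{-2}\Delta\F(\Pi_0)$ for all $\Pi_0\in\mathcal D$. The laws $\Pi^L$ violate this, by Step 2 of the previous proof with $p=2$.
\end{proof}

\end{document}
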